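\documentclass[11pt,reqno]{amsart}
\usepackage[text={430pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[A strong law for monotone recursions]{A strong law of large numbers for monotone recursive distributional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a strong law of large numbers for recursive distributional equations whose update rule is monotone, commutes with translations, and extends continuously to infinite inputs. No subadditivity, convexity or well-posed limiting PDE is needed. The result covers resistances, distances and flows in arbitrary random hierarchical networks, and games on Galton--Watson trees. At criticality the limit can be random. We show that its law consists of the rarefaction waves and shocks of a nonconservative hyperbolic equation, and deduce a conjecture of Chen, Duquesne and Shi. We also obtain limit laws at sublinear scales for monotone finite difference recursions of first order, and exhibit cooperative motions of three walkers with every scaling exponent in $(0,1/2)$.
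\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the model and the main results.}
We study the recursive distributional equation (RDE)
\begin{equation}\label{e.rde}
X_{n+1}\stackrel{d}{=}\Phi(X_{n,1},\dots,X_{n,N}),\qquad X_0=0,
\end{equation}
where $\Phi$ is a random function of a random number $N\ge1$ of variables, and the $X_{n,i}$ are IID copies of $X_n$, independent of $\Phi$.

Call $\Phi:\R^N\to\R$ an \emph{operation} if it is nondecreasing in each variable and $\Phi(x_1+t,\dots,x_N+t)=\Phi(x)+t$ for all $t\in\R$. Call it \emph{local} if it extends to a continuous map $[-\infty,\infty]^N\to[-\infty,\infty]$. Informally, an input far from the output matters only through the side on which it lies. Two large families of examples are the following.
\begin{itemize}
\item \emph{Hierarchical networks.} Take a random connected graph with two terminals, $N$ edges and positive edge weights $\zeta_i$. Let $e^{\Phi(x)}$ be the effective resistance between the terminals when edge $i$ has resistance $\zeta_ie^{x_i}$. Then $e^{X_n}$ is the resistance after $n$ rounds of independent edge substitution. Distance or maximal flow may be used instead of resistance.
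\item \emph{Games.} Let $\Phi(x)$ be $\max_i(x_i+\zeta_i)$ or $\min_i(x_i+\zeta_i)$, where $N$, the payoffs $\zeta_i$ and the choice of player have any joint law. Then $X_n$ is the value of an $n$-move zero-sum game on a Galton--Watson tree.
\end{itemize}

To put all the $X_n$ on one probability space, give each vertex $v$ of a rooted tree an independent copy $\Phi_v$ of $\Phi$, and children $v1,\dots,vN_v$. Set $X^v_0=0$ and $X^v_{n+1}=\Phi_v(X^{v1}_n,\dots,X^{vN_v}_n)$, and let $X_n$ be the value at the root.

A local operation stays within a finite distance $\Delta=\sup|\Phi-\varphi|$ of a unique function $\varphi$ built from the coordinates by taking minima and maxima; see Appendix~\ref{s.app}. We call $\varphi$ the \emph{skeleton} of $\Phi$. With $U,U_1,U_2,\dots$ independent and uniform on $[0,1]$, and independent of $\Phi$, let
\[
h(u):=\P(\varphi(U_1,\dots,U_N)\le u).
\]

\begin{thm}\label{t.main}
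Let $\Phi$ be a random local operation such that $\E[Ne^{\lambda\Delta}]<\infty$ for all $\lambda>0$. Then there is a bounded random variable $V$ such that
\[
\frac{X_n}{n}\longrightarrow V\qquad\text{almost surely and in }L^1.
\]
Every value of the distribution function of $V$ is a fixed point of $h$.
\end{thm}

Operations are $1$-Lipschitz for the maximum norm, so any uniformly bounded initial values $X_0^v$ give the same limit.

If $h$ has no fixed point in $(0,1)$, then $V$ is constant. If $N$ is bounded, then $h$ is a polynomial, so either $V$ takes finitely many values or $h$ is the identity. We call the RDE \emph{critical} when $h$ is the identity. To describe $V$ in that case, let $Z^i$ be the vector whose $i$th coordinate is $0$ and whose other coordinates are, independently, $-\infty$ with probability $u$ and $+\infty$ with probability $1-u$. Define
\begin{equation}\label{e.c}
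c(u):=\E\sum_{i=1}^N\Phi(Z^i)\one_{\{\Phi(Z^i)\in\R\}},\qquad u\in[0,1].
\end{equation}
This function is continuous. If $N\le k$, it is a polynomial of degree less than $k$.

\begin{thm}\label{t.law}
In the setting of Theorem~\ref{t.main}, suppose that the RDE is critical. Then $V\stackrel d=v(U)$ for a continuous nondecreasing $v:[0,1]\to\R$. This function satisfies $v(0)\le c(0)$ and $v(1)\ge c(1)$, and it is constant near every $u\in(0,1)$ at which $v(u)\ne c(u)$. In particular:
\begin{enumerate}
\item if $c$ is nondecreasing, then $V\stackrel d=c(U)$;
\item $v$ is constant on every interval on which $c$ is nonincreasing;
\item if $N\le k$ and $c$ is not constant, then $V$ has at most $k/2$ atoms.
\end{enumerate}
\end{thm}

One consequence is the following statement, conjectured by Chen, Duquesne and Shi \cite[Section 1]{CDS}.

\begin{cor}\label{c.cds}
Let $G_+,G_-$ be random $1$-Lipschitz functions on $\R$, nondecreasing on $(-\infty,0]$, nonincreasing on $[0,\infty)$, and with values in a fixed compact subset of $(0,\infty)$. Let
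\[
\Phi(x,y)=\begin{cases}\max(x,y)+G_+(x-y)&\text{with probability }p,\\ \min(x,y)-G_-(y-x)&\text{with probability }1-p,\end{cases}
\]
and put $g_\pm=\frac12\E[G_\pm(-\infty)+G_\pm(\infty)]$. If $p>1/2$, then $V$ is a constant, at least $g_+$. If $p<1/2$, then $V$ is a constant, at most $-g_-$. If $p=1/2$, then $V$ is uniform on $[-g_-,g_+]$.
\end{cor}

When several walkers must meet before one of them can move, as in cooperative motion \cite{ABL1,ABL2}, the linear speed vanishes. Our next result concerns this slower regime. Let $X_n$ be integer-valued, with $X_0$ bounded, and suppose that $F_n(x)=\P(X_n\le x)$ satisfies
\begin{equation}\label{e.lattice}
F_{n+1}(x)=S\big(F_n(x-R),\dots,F_n(x+R)\big).
\end{equation}
Here $S$ is $C^1$ and nondecreasing on $\{0\le w_{-R}\le\dots\le w_R\le1\}$, and $S(u,\dots,u)=u$. Write $d=(w_j-w_{j-1})_{-R<j\le R}$ for the local masses. We assume that, for some $m>0$,
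\begin{equation}\label{e.order}
S(w)=w_0-P(w_0;d)+o(|d|^{m+1})\qquad\text{uniformly as }d\to0,
\end{equation}
where $P$ is continuous, and homogeneous of degree $m+1$ in $d$. Put $b(u):=P(u;1,\dots,1)$. Every polynomial $S$ has such an expansion with an integer $m\ge0$; the case $m=0$ is covered by Corollary~\ref{c.scheme}.

\begin{thm}\label{t.slow}
Assume \eqref{e.lattice} and \eqref{e.order}. There are sets $A_\pm\subset\{u\in(0,1):\pm b(u)>0\}$, depending only on $S$, such that
\[
\frac{X_n}{n^{1/(m+1)}}\xrightarrow{d}\frac{m+1}{m^{m/(m+1)}}\left[\Big(\int_{A_+\cap[0,U]}|b|^{1/m}\Big)^{\frac m{m+1}}-\Big(\int_{A_-\cap[U,1]}|b|^{1/m}\Big)^{\frac m{m+1}}\right].
\]
The set $A_+$ meets each component of $\{b>0\}\cap(0,1)$ in an initial segment, and $A_-$ meets each component of $\{b<0\}\cap(0,1)$ in a final segment. These segments may be empty.
\end{thm}

The limits above are zero for symmetric cooperative motion, whose leading term is of second order. There the exponent is the one that leaves the limiting PDE invariant \cite{ABL2}. Our last result shows that this rule fails for general monotone recursions of second order.

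Fix $\beta\in(0,1)$, let $X_0=0$, and let $X,Y,Z$ be IID copies of $X_n$. Independently select at most one of the following instructions, and let $X_{n+1}$ be the resulting value of $X$:
\begin{itemize}
\item with probability $1/8$, decrease $X$ by $1$ if $Y\le X\le Z$;
\item with probability $1/8$, increase $X$ by $1$ if $Y\le X<Z$;
\item with probability $(1+\beta)/8$, increase $X$ by $1$ if $Y=X<Z$.
\end{itemize}
This is a monotone recursion of the form \eqref{e.lattice}. Its formal limit, $F_t=\frac18(1-F)(FF_{xx}-\beta F_x^2)$, is invariant under diffusive scaling.

\begin{thm}\label{t.exp}
For this process, $\dfrac{\log|X_n|}{\log n}\to\dfrac{1-\beta}{2-\beta}$ in probability.
\end{thm}

\subsection*{An aside: the PDE does not determine the limit}
In the critical case, the distribution functions formally approximate a solution of
\begin{equation}\label{e.pde}
F_t+c(F)F_x=0,\qquad F(\cdot,0)=\one_{[0,\infty)}.
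\end{equation}
The continuous part of $V$ corresponds to rarefaction waves and its atoms to shocks. Both can occur together. For example, output the smallest, middle or largest of three inputs with equal probabilities, adding $0$, $3$ or $1$ respectively. Then $c(u)=6u-5u^2$. By Theorem~\ref{t.law}, the support of $V$ contains $[0,1]$ and $V$ has exactly one atom.

Shock speeds cannot in general be read from \eqref{e.pde}. For $\theta\in[0,1]$, let $\Phi(x,y)$ be the median of $x$, $y+\theta$ and $x+1$. This RDE is critical with $c(u)=1-u$ for every $\theta$, yet $X_n=\theta n$. The Rankine--Hugoniot condition would give speed $1/2$.

\subsection{The main ideas, related work, and an overview of the paper.}
Addario-Berry, Cairns, Devroye, Kerriou and Mitchell \cite{hipster} proved limit theorems for RDEs by viewing them as numerical schemes. Addario-Berry, Beckman and Lin \cite{ABL1,ABL2} developed this method for cooperative motion, and higher dimensions are treated in \cite{ABCL}. Our starting point is the concluding section of \cite{ABL2}, which lists the ingredients of the method but does not state a general theorem. The first ingredient is a well-posed PDE, so that a result such as that of Barles and Souganidis \cite{BS} applies. The example above shows that for a general monotone RDE the formal PDE does not carry enough information.

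Much of the motivation comes from the random series-parallel graph of Hambly and Jordan \cite{HJ}. Its critical distance was analysed by Auffinger and Cable \cite{AC}. Morfe \cite{Morfe} and Chen, Duquesne and Shi \cite{CDS} treated its critical resistance, within a class of two-input recursions with $c\equiv0$. Ding, He, Liang and Zheng \cite{DHLZ} recently proved the strong law for its distance and resistance at every parameter value, using submultiplicativity of first moments and control of fluctuations. The existence of those limits is a special case of Theorem~\ref{t.main}. For earlier laws of large numbers see \cite{Biggins} on branching random walk and \cite{DK,ALMSZ} on games with alternating moves on regular trees. In all of these laws the limit is deterministic. A general reference on RDEs is \cite{AB}.

On the analytic side, conservative monotone schemes converge by the theorem of Crandall and Majda \cite{CM}. Nonconservative schemes can produce other shock speeds \cite{HL}. Wave patterns for a particular lattice analogue of \eqref{e.pde} are studied in \cite{HP}. Spreading speeds for monotone recursions go back to Weinberger \cite{W}, and systems with several stable equilibria are treated in \cite{FZ,GR}. We make no assumption on the number or stability of the equilibria.

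Our main tool, Theorem~\ref{t.barrier}, produces for each speed $s$ a subsolution moving slightly faster than $s$ and a supersolution moving slightly slower, which between them control every quantile. We solve the stationary problem in the moving frame on a long interval and cut the solution in two. If it contains a nonconstant wave, we cut at the wave and remove the resulting error by a sup-convolution. If it does not, it is nearly flat in the middle, and we attach an explicit profile there. The barriers control $\sup_n(X_n-sn)$ and $\inf_n(X_n-sn)$, which gives almost sure convergence without any concentration estimate.

Several of these devices are borrowed. Building fronts on long intervals is classical \cite{BNS}, and sup-convolution comes from viscosity theory \cite{CIL}. Recursions truncated on a half-line appear in \cite{W}, and in the cut-off method of Khristoforov, Kleptsyn and Triestino \cite{KKT} for hierarchical metrics. We also use the min--max representation of operations \cite{RS}.

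Section~\ref{s.barrier} proves the barrier theorem. Section~\ref{s.lattice} applies it to operations whose RDE is exactly a finite difference scheme. Section~\ref{s.general} approximates all local operations by these, and proves Theorems~\ref{t.main} and~\ref{t.law}. Section~\ref{s.ext} proves Theorems~\ref{t.slow} and~\ref{t.exp}.

\subsection{Definitions and notation.}
Let $\cD$ be the set of nondecreasing functions $\R\to[0,1]$, with no continuity requirement. By Helly's theorem, every sequence in $\cD$ has a subsequence converging at every point. Vectors are ordered coordinatewise, and $\one=(1,\dots,1)$. A function on a simplex is $C^1$ if it and its partial derivatives are continuous up to the boundary. We write $y_+=\max(y,0)$. The letter $C$ denotes positive constants that may change from line to line.

\section{The barrier framework}\label{s.barrier}

\subsection{Schemes and barriers.}
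Fix real numbers $a_1<\dots<a_J$ and $R\ge1$ with $|a_j|\le R$, and let $\Sigma=\{w\in[0,1]^J:w_1\le\dots\le w_J\}$. A \emph{scheme} is a map $T:\cD\to\cD$ of the form
\[
Tf(x)=S\big(f(x+a_1),\dots,f(x+a_J)\big),
\]
where $S:\Sigma\to[0,1]$ is $C^1$ and nondecreasing, with $S(0)=0$ and $S(\one)=1$.

We say that $f\in\cD$ is a \emph{subsolution with speed $s$} at $x$ if $Tf(x+s)\ge f(x)$, and a \emph{supersolution} if $Tf(x+s)\le f(x)$. If no points are specified, the inequality is required on all of $\R$. A subsolution remains one when $s$ increases, and a supersolution remains one when $s$ decreases. A \emph{lower barrier} is a subsolution that vanishes near $-\infty$. An \emph{upper barrier} is a supersolution that equals $1$ near $+\infty$.

\begin{thm}\label{t.barrier}
For every scheme, every $s\in\R$ and every $\eps>0$, there are a lower barrier $f$ with speed $s+\eps$ and an upper barrier $g$ with speed $s-\eps$ such that $g(-\infty)\le f(\infty)$.
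\end{thm}

\begin{cor}\label{c.scheme}
If $X_0$ is bounded and the distribution functions $F_n$ of $X_n$ satisfy $F_{n+1}=TF_n$ for a scheme $T$, then $X_n/n$ converges in distribution.
\end{cor}

\begin{proof}
Translate the barriers so that $f\le F_0\le g$. By induction, $F_n(x+(s+\eps)n)\ge f(x)$ and $F_n(x+(s-\eps)n)\le g(x)$. Hence
\[
\limsup_n F_n((s-2\eps)n)\le g(-\infty)\le f(\infty)\le\liminf_nF_n((s+2\eps)n).
\]
The variables $X_n/n$ are uniformly bounded, and this inequality forces their subsequential limit laws to agree.
\end{proof}

\subsection{Three elementary lemmas.}
Let $K\ge1$ be a Lipschitz constant of $S$ for the maximum norm. If $w,w'\in\Sigma$ and $\theta\ge0$, comparison with $(w-\theta\one)_+\in\Sigma$ gives
\begin{equation}\label{e.lip}
w'\ge w-\theta\one\quad\Longrightarrow\quad S(w')\ge S(w)-K\theta.
\end{equation}
For a scheme we define
\[
h(u)=S(u\one),\qquad\pi_j(u)=\partial_jS(u\one)\ge0,\qquad c(u)=-\sum_ja_j\pi_j(u).
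\]
Lemma~\ref{l.scheme} shows that this agrees with the notation of the introduction. Since $S$ is $C^1$, there is a nondecreasing $\omega$ with $\omega(0+)=0$ and the following property. If $h(f(x))=f(x)$ and $|f-u|\le\delta$ on $[x-R,x+R]$, then
\begin{equation}\label{e.taylor}
\Big|Tf(x)-f(x)-\sum_j\pi_j(u)\big(f(x+a_j)-f(x)\big)\Big|\le\omega(\delta)\big(f(x+R)-f(x-R)\big).
\end{equation}

We use two symmetries. Replacing each $a_j$ by $a_j+s$ subtracts $s$ from all speeds and replaces $c$ by $c-sh'$. The reflection $f\mapsto1-f(-\,\cdot)$ conjugates a scheme to another scheme, reverses speeds, and exchanges lower and upper barriers.

\begin{lemma}\label{l.paste}
Let $f,g\in\cD$ satisfy $g\le f$ on $[-R-2,-1]$ and $f\le g$ on $[1,R+2]$. Let $G$ equal $f$ on $(-\infty,-1)$, $\max(f,g)$ on $[-1,1]$, and $g$ on $(1,\infty)$. Then $G\in\cD$.

Moreover, let $|s|\le1$ and $B\subset\R$. If $f$ is a subsolution with speed $s$ on $B\cap(-\infty,1]$ and $g$ is one on $B\cap[-1,\infty)$, then $G$ is one on $B$. The same holds for supersolutions, with $\min$ in place of $\max$ and the inequalities between $f$ and $g$ reversed.
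\end{lemma}

\begin{proof}
Monotonicity is clear. We have $G\ge f$ on $(-\infty,R+2]$ and $G\ge g$ on $[-R-2,\infty)$. At each $x$, either $x\le1$ and $G(x)=f(x)$, or $x\ge-1$ and $G(x)=g(x)$. In the first case $TG(x+s)\ge Tf(x+s)$, and in the second $TG(x+s)\ge Tg(x+s)$.
\end{proof}

\begin{lemma}\label{l.small}
For each $\eps\in(0,1)$ there is $\delta>0$ with the following property. Suppose that $0<q-p\le\delta$, that $h$ is the identity on $[p,q]$, and that $u\in[p,q]$. Then
\begin{equation}\label{e.chi}
\chi(x)=p+\frac{q-p}{1+e^{-\delta x}}
\end{equation}
is a subsolution with speed $c(u)+\eps$ and a supersolution with speed $c(u)-\eps$.
\end{lemma}

\begin{proof}
Since $|\chi''|\le\delta\chi'$, we have $\chi(x+y)-\chi(x)=(y+O(\delta))\chi'(x)$, uniformly in $x$ and in bounded $y$. By \eqref{e.taylor},
\[
T\chi(x)-\chi(x)=\big(-c(u)+O(\delta+\omega(\delta))\big)\chi'(x).
\]
For small $\delta$ it follows that $\chi(x-c(u)-\eps)\le T\chi(x)\le\chi(x-c(u)+\eps)$ for all $x$.
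\end{proof}

The third lemma is a form of Lax's condition for shocks.

\begin{lemma}\label{l.lax}
Suppose that $h$ is the identity on $[0,1]$. If $f$ is a lower barrier with speed $s$ and $f(\infty)>0$, then $c(f(\infty))\le s$. If $g$ is an upper barrier with speed $s$ and $g(-\infty)<1$, then $c(g(-\infty))\ge s$.
\end{lemma}

\begin{proof}
By the symmetries, it is enough to treat $f$ with $s=0$. Put $q=f(\infty)$ and $r=q-f$, and suppose that $c(q)>0$. Then $a_j<0<\pi_j(q)$ for some $j$.

Lowering the first $j$ coordinates of $q\one$ by $t$ lowers $S$ by at least $\pi_j(q)t/2$, provided that $t$ is at most some $t_0>0$. Since $f\le Tf$, this gives
\[
r(x)\ge\tfrac12\pi_j(q)\min\big(r(x+a_j),t_0\big).
\]
As $r=q$ near $-\infty$, we conclude that $r>0$ everywhere and that $r(x-R)\le Cr(x)$ for large $x$.

Since $r$ decreases to $0$, for every real $a$ we have
\[
\int_x^\infty\big(f(y+a)-f(y)\big)\,dy=\int_x^{x+a}r(y)\,dy\le a\,r(x).
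\]
Integrating \eqref{e.taylor} with $u=q$ therefore gives
\[
0\le\int_x^\infty(Tf-f)\le-c(q)r(x)+2R\,\omega(r(x-R))\,r(x-R)=\big(-c(q)+o(1)\big)r(x)
\]
as $x\to\infty$. This is a contradiction.
\end{proof}

\subsection{The proof of Theorem~\ref{t.barrier}.}\label{ss.proof}
We may assume that $s=0$ and $\eps<1$. It is enough to find barriers with speeds $\pm3\eps$.

For $L\in\mathbb N$, consider the monotone map on $\cD$ that sends $f$ to the function equal to $0$ on $(-\infty,0)$, to $Tf$ on $[0,L]$, and to $1$ on $(L,\infty)$. Its iterates, started from $\one_{[0,\infty)}$, decrease to some $\psi_L\in\cD$ with
\begin{equation}\label{e.slab}
\psi_L=0\text{ on }(-\infty,0),\qquad T\psi_L=\psi_L\text{ on }[0,L],\qquad\psi_L=1\text{ on }(L,\infty).
\end{equation}
The rest of the proof uses only \eqref{e.slab}, which is preserved by reflection up to a translation.

Restrict $L$ to a subsequence along which $\psi_L\to\psi^-$ and $\psi_L(L+\cdot)\to\psi^+$ pointwise. Then $\psi^-$ is a lower barrier and $\psi^+$ is an upper barrier, both with speed $0$. Put $u_-=\psi^-(\infty)$ and $u_+=\psi^+(-\infty)$. If $u_+\le u_-$ we are done, so assume that $u_-<u_+$.

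An \emph{interior limit} is a subsequential pointwise limit $W$ of $\psi_L(x_L+\cdot)$, where $x_L\to\infty$ and $L-x_L\to\infty$. Every interior limit satisfies $TW=W$.

\medskip\noindent\emph{Case 1: some interior limit $W$ is not constant.}
We construct a lower barrier $G$ with speed $3\eps$ and $G(\infty)\ge W(\infty)$. Reflection then gives an upper barrier with speed $-3\eps$ whose limit at $-\infty$ is at most $W(-\infty)$, which settles this case.

After shifting $x_L$ by a constant, we can find $B>R+\eps$ with $W(B)>W(R+\eps)$. Choose $\lambda>0$ with $Ke^{-\lambda\eps}\le1/2$, and then $\eta>0$ with
\begin{equation}\label{e.eta}
\eta+2(K+1)\eta\,e^{\lambda(B+R)}\le W(B)-W(R+\eps).
\end{equation}
Let $g(z)=\psi_L(x_L+z)$ for $z<0$ and $g(z)=W(z)$ for $z\ge0$. This function need not be monotone. Using convergence on a finite grid of mesh $\eps$, fix $L\ge x_L$ so large that
\begin{equation}\label{e.levy}
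W(z-\eps)-\eta\le g(z)\le W(z+\eps)+\eta\qquad\text{for all }z\ge-2R.
\end{equation}
Define
\[
G(x)=\sup_{z\in\R}\big(g(z)-e^{-\lambda(x-z)}\big)_+.
\]
Then $G\in\cD$, $G(x)=0$ for $x\le-x_L$, and $G(\infty)\ge W(\infty)$. It remains to show that, for all $x$ and $z$,
\begin{equation}\label{e.goal}
TG(x+3\eps)\ge g(z)-\theta,\qquad\text{where }\theta=e^{-\lambda(x-z)}.
\end{equation}

Suppose first that $|z|>R$. The points $z$ and $z+a_j$ all lie on one side of $0$, so $(g(z+a_j))_j\in\Sigma$, and $S$ is at least $g(z)$ at this vector. Also $G(x+\eps+a_j)\ge g(z+a_j)-e^{-\lambda\eps}\theta$. By \eqref{e.lip}, $TG(x+\eps)\ge g(z)-\theta/2$, which implies \eqref{e.goal}.

Suppose next that $|z|\le R$ and $\theta\ge2(K+1)\eta$. By \eqref{e.levy},
\[
G(x+3\eps+a_j)\ge g(z+2\eps+a_j)-e^{-\lambda\eps}\theta\ge W(z+\eps+a_j)-\eta-e^{-\lambda\eps}\theta.
\]
Using \eqref{e.lip}, then $TW=W$, and then \eqref{e.levy} again, we obtain
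\[
TG(x+3\eps)\ge W(z+\eps)-K\eta-\theta/2\ge g(z)-(K+1)\eta-\theta/2\ge g(z)-\theta.
\]

Finally, suppose that $|z|\le R$ and $\theta<2(K+1)\eta$. We have already proved \eqref{e.goal} with $B$ in place of $z$. Together with \eqref{e.eta} and \eqref{e.levy}, it gives
\[
TG(x+3\eps)\ge W(B)-\theta e^{\lambda(B-z)}\ge W(R+\eps)+\eta\ge g(z).
\]

\medskip\noindent\emph{Case 2: every interior limit is constant.}
For $u\in(u_-,u_+)$, let $x_L(u)=\inf\{x:\psi_L(x)\ge u\}$. By the definition of $u_\pm$, both $x_L(u)$ and $L-x_L(u)$ tend to infinity. Any subsequential limit of $\psi_L(x_L(u)+\cdot)$ is constant, is at most $u$ on $(-\infty,0)$, and is at least $u$ on $(0,\infty)$. Therefore
\begin{equation}\label{e.flat}
\psi_L(x_L(u)+\cdot)\to u\quad\text{locally uniformly}.
\end{equation}
In particular, $h$ is the identity on $(u_-,u_+)$.

Fix $u\in(u_-,u_+)$. We claim that $c(u)=0$. For small $\delta>0$, let $I_L=[x_L(u-\delta),x_L(u+\delta)]$. By \eqref{e.flat}, for each real $a$,
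\[
\int_{I_L}\big(\psi_L(x+a)-\psi_L(x)\big)\,dx\to2\delta a.
\]
For large $L$ we have $T\psi_L=\psi_L$ on $I_L$, and $|\psi_L-u|\le2\delta$ within distance $R$ of $I_L$. Integrating \eqref{e.taylor} over $I_L$ and letting $L\to\infty$ gives $2\delta|c(u)|\le4R\delta\,\omega(2\delta)$. Dividing by $\delta$ and letting $\delta\to0$ proves the claim.

Now take $\chi$ from Lemma~\ref{l.small}, with $[p,q]\subset(u_-,u_+)$ centred at $u$. It is strictly increasing, with $\chi(0)=u$. By \eqref{e.flat}, for large $L$ we can apply Lemma~\ref{l.paste} with $\psi_L(x_L(u)+\cdot)$ on the left and $\chi$ on the right. The result is a lower barrier with speed $\eps$ and limit $q$ at $\infty$. Pasting in the opposite order gives an upper barrier with speed $-\eps$ and limit $p<q$ at $-\infty$. \qed

\section{Convergence for lattice operations}\label{s.lattice}

Fix a finite set $A=\{a_1<\dots<a_J\}\subset\R$. An \emph{$A$-operation} is a function
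\begin{equation}\label{e.minmax}
\Phi(x)=\min_{z\in\mathcal Z}\ \max_{i:\,z_i<\infty}(x_i-z_i),
\end{equation}
where $\mathcal Z$ is a nonempty subset of $(A\cup\{\infty\})^N$ not containing $(\infty,\dots,\infty)$. Every $A$-operation is a local operation. In this section $\Phi$ is a random $A$-operation with $\E N<\infty$.

\begin{lemma}\label{l.scheme}
There is a scheme $T$ such that $\Phi(Y_1,\dots,Y_N)$ has distribution function $TF$ whenever the $Y_i$ are IID with distribution function $F$ and independent of $\Phi$. The functions $h$ and $c$ of this scheme are those defined in the introduction.
\end{lemma}

\begin{proof}
Let $\lceil y\rceil$ be the least element of $A\cup\{\infty\}$ that is at least $y$, and apply this to vectors coordinatewise. We have $\Phi(y)\le t$ exactly when $y-t\one\le z$ for some $z\in\mathcal Z$. Hence
\begin{equation}\label{e.round}
\Phi(y)\le t\iff\Phi(\lceil y-t\one\rceil)\le0.
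\end{equation}
For $w\in\Sigma$, put $S(w)=\P(\Phi(Z_1,\dots,Z_N)\le0)$, where the $Z_i$ are IID in $A\cup\{\infty\}$ with $\P(Z_i\le a_j)=w_j$. By \eqref{e.round}, this function gives the required map $T$.

Clearly $S(0)=0$ and $S(\one)=1$, and $S$ is nondecreasing by the monotone coupling. Given $\Phi$, the probability defining $S$ is a polynomial in $w$ whose partial derivatives are bounded by $N$ on $\Sigma$. By dominated convergence, $S$ is $C^1$.

When $w=u\one$, each $Z_i$ equals $a_1$ or $\infty$, and by \eqref{e.round} we may replace $a_1$ by $-\infty$. This gives $S(u\one)=h(u)$. Increasing $w_j$ moves mass from $a_{j+1}$ to $a_j$, where $a_{J+1}=\infty$. When the other inputs are infinite, making this change at input $i$ switches the event $\{\Phi\le0\}$ on exactly if $\Phi(Z^i)=-a_j$. Thus
\[
\pi_j(u)=\E\sum_{i=1}^N\one_{\{\Phi(Z^i)=-a_j\}}.
\]
Every finite value of $\Phi(Z^i)$ lies in $-A$, so $-\sum_ja_j\pi_j(u)$ equals \eqref{e.c}.
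\end{proof}

\begin{prop}\label{p.lattice}
The sequence $X_n/n$ converges almost surely to a bounded random variable $V$. In the critical case, $F(s)=\P(V\le s)$ satisfies
\begin{equation}\label{e.lax}
c(F(s))\le s\ \text{ if }F(s)>0,\qquad\qquad c(F(s-))\ge s\ \text{ if }F(s-)<1.
\end{equation}
\end{prop}

\begin{proof}
Let $V^-$ and $V^+$ be the lower and upper limits of $X_n/n$. Both lie in $[-R,R]$.

Let $f$ be a lower barrier with speed $s$, translated so that it vanishes on $(-\infty,0)$. Put $Y^v_n=\max_{k\le n}(X^v_k-sk)$, and omit the superscript at the root. Since $\Phi$ is monotone and commutes with translations,
\[
Y_{n+1}\le\max\big(0,\Phi(Y^1_n,\dots,Y^N_n)-s\big).
\]
The distribution function $G_n$ of $Y_n$ therefore satisfies $G_{n+1}(x)\ge TG_n(x+s)$ for $x\ge0$. By induction $G_n\ge f$, so $\P(\sup_k(X_k-sk)\le x)\ge f(x)$ for all $x$.

In the same way, let $g$ be an upper barrier with speed $s$ that equals $1$ on $[0,\infty)$. Then the distribution function of $\min_{k\le n}(X_k-sk)$ is at most $g$. Letting $x\to\pm\infty$ in these two bounds gives
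\begin{equation}\label{e.bounds}
\P(V^+\le s)\ge f(\infty),\qquad\P(V^-<s)\le g(-\infty).
\end{equation}

Theorem~\ref{t.barrier} now shows that $\P(V^-<s-\eps)\le\P(V^+\le s+\eps)$ for all $s$ and $\eps$. Thus $\P(V^-<s)\le\P(V^+<s)$ whenever $s$ is not an atom of $V^+$. Since $V^-\le V^+$, we get $\P(V^-<s\le V^+)=0$ for a countable dense set of $s$. Hence $V^-=V^+$ almost surely.

For \eqref{e.lax}, apply Theorem~\ref{t.barrier} at the speed $s+2\eps$. By \eqref{e.bounds},
\[
F(s)\le g(-\infty)\le f(\infty)\le F(s+3\eps).
\]
If $F(s)>0$, then Lemma~\ref{l.lax} gives $c(f(\infty))\le s+3\eps$, and we let $\eps\to0$. The second inequality is symmetric.
\end{proof}

\section{Removing the lattice assumption, and the proofs of Theorems~\ref{t.main} and~\ref{t.law}}\label{s.general}

\subsection{Approximation by lattice operations.}

\begin{lemma}\label{l.perturb}
Let $(\Phi,\Phi')$ be a random pair of operations with the same number $N$ of variables, and put $D=\sup|\Phi-\Phi'|$. Build $X_n$ and $X_n'$ on the same tree from IID copies of the pair. For every $\lambda>0$,
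\[
\E e^{\lambda|X_n-X_n'|}\le\big(\E[Ne^{\lambda D}]\big)^n,\qquad
\limsup_n\frac{|X_n-X'_n|}n\le\frac{\log\E[Ne^{\lambda D}]}\lambda\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
We have $|\Phi(x)-\Phi'(x')|\le D+\max_i|x_i-x_i'|$. Exponentiating and bounding the maximum by a sum proves the first inequality by induction. The second follows from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

For an integer $M\ge1$, let $A_M=\{j/M:j\in\Z,\ |j|\le M^2\}$.

\begin{lemma}\label{l.approx}
To every local operation $\Phi$ one can measurably associate $A_M$-operations $\Phi_M$ such that $D_M:=\sup|\Phi_M-\Phi|$ is at most $2\Delta+1$ and tends to $0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
If $M<\Delta$, let $\Phi_M$ be the skeleton $\varphi$. Otherwise define $\Phi_M$ by \eqref{e.minmax}, with
\[
\mathcal Z=\{z\in(A_M\cup\{\infty\})^N:\Phi(z)\le0\}.
\]
If $x\le z+t\one$ with $z\in\mathcal Z$, then $\Phi(x)\le t$. Thus $\Phi\le\Phi_M$.

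Write $\varphi(x)=\min_{I\in\cI}\max_{i\in I}x_i$, and let $\lceil\cdot\rceil$ denote rounding up in $A_M\cup\{\infty\}$. For $I\in\cI$, the vector equal to $-\lceil\Delta\rceil$ on $I$ and to $\infty$ elsewhere lies in $\mathcal Z$. So $\mathcal Z$ is nonempty and $\Phi_M\le\varphi+\Delta+1$, which gives the bound on $D_M$.

As $M\to\infty$, the map $x\mapsto\lceil x\rceil$ converges uniformly to the identity on the compact space $[-\infty,\infty]^N$, on which $\Phi$ is uniformly continuous. Fix $\theta>0$. For all large $M$, then, $\Phi(x)=-\theta$ implies $\Phi(\lceil x\rceil)\le0$, and so $\Phi_M(x)\le0$. By translation, $\Phi_M\le\Phi+\theta$ everywhere.
\end{proof}

\subsection{The proofs of the main results.}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $X^{(M)}_n$ be built from $\Phi_M$. By Proposition~\ref{p.lattice}, $X^{(M)}_n/n$ converges almost surely to a bounded limit $V_M$. By Lemma~\ref{l.perturb},
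\[
\limsup_n\Big|\frac{X_n}n-V_M\Big|\le\theta_M:=\inf_{\lambda>0}\frac{\log\E[Ne^{\lambda D_M}]}{\lambda}\qquad\text{a.s.}
\]
Dominated convergence gives $\limsup_M\theta_M\le\lambda^{-1}\log\E N$ for every $\lambda$, so $\theta_M\to0$. Hence $X_n/n$ converges almost surely to a bounded limit $V$, and $|V-V_M|\le\theta_M$.

Next apply Lemma~\ref{l.perturb} with $\Phi'=\varphi$, for which $X'_n=0$. Jensen's inequality gives $\E e^{|X_n|/n}\le\E[Ne^\Delta]$, so the convergence also holds in $L^1$.

Finally, divide $|X_{n+1}-\varphi(X^1_n,\dots,X^N_n)|\le\Delta$ by $n$ and let $n\to\infty$. This gives $V=\varphi(V^1,\dots,V^N)$, where the $V^i$ are IID copies of $V$, independent of $\Phi$. The event $\{\varphi(x)\le s\}$ depends only on the set $\{i:x_i\le s\}$, so $\P(V\le s)=h(\P(V\le s))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.law}]
Each $\Phi_M$ has skeleton $\varphi$, so its RDE is critical. Its function $c_M$ satisfies $\sup|c_M-c|\le\E[ND_M]\to0$. Since $V_M\to V$, the inequalities \eqref{e.lax} hold for $V$ at the continuity points of its distribution function $F$. By one-sided limits they hold everywhere. In particular,
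\begin{equation}\label{e.fan}
c(F(s))=s\qquad\text{whenever }0<F(s-)=F(s)<1.
\end{equation}

It follows that $F$ takes no value in $(0,1)$ on a whole interval. The quantile function $v$ of $V$ is therefore continuous, and it extends continuously to $[0,1]$. Taking $s=v(1)$ and $s=v(0)$ in \eqref{e.lax} gives the two endpoint inequalities.

Suppose that $v$ is not constant near $u\in(0,1)$. Then there are $u'$ arbitrarily close to $u$ for which $v(u')$ is not an atom of $V$. For these $u'$, \eqref{e.fan} gives $v(u')=c(u')$. Hence $v(u)=c(u)$.

For (1), suppose that $v(u)>c(u)$, and let $u'<u$ be the last point before $u$ at which $v=c$. Then $v$ is constant on $[u',u]$, so $c(u')=v(u)>c(u)$. This is impossible if $c$ is nondecreasing. The case $v(u)<c(u)$ is symmetric.

For (2), on such an interval $v-c$ is nondecreasing, so its zero set is a possibly empty interval. On that set $v$ is both nondecreasing and nonincreasing, and elsewhere it is locally constant.

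For (3), an atom corresponds to a maximal interval $[u',u'']$ on which $v$ is constant, and $c(u')\ge v(u')=v(u'')\ge c(u'')$. Since $c$ is a nonconstant polynomial, $c'<0$ somewhere in $(u',u'')$. By (2), the interval contains a component of $\{c'<0\}\cap(0,1)$. As $\deg c'\le k-2$, there are at most $k/2$ such components.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.cds}]
The assumptions make $\Phi$ an operation with bounded $\Delta$. It is local because $G_\pm$ have finite limits at $\pm\infty$. Here $h(u)=u+(1-2p)u(1-u)$.

If $p=1/2$, then $c(u)=ug_+-(1-u)g_-$ is increasing, and Theorem~\ref{t.law} applies. If $p\ne1/2$, then $V$ is constant by Theorem~\ref{t.main}. For $p>1/2$, a monotone coupling shows that $V$ stochastically dominates the limit for $p=1/2$, so $V\ge g_+$. The case $p<1/2$ is symmetric.
\end{proof}

\section{Extensions to sublinear scales}\label{s.ext}

\subsection{The proof of Theorem~\ref{t.slow}.}
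Let $T$ be the scheme \eqref{e.lattice}. Assumption \eqref{e.order} implies that
\begin{equation}\label{e.crude}
|S(w)-w_0|\le C(w_R-w_{-R})^{m+1},
\end{equation}
and hence that $c\equiv0$. It also implies that
\begin{equation}\label{e.fine}
S(w)=w_0-\big(b(w_0)+o(1)\big)\sigma^{m+1}\quad\text{uniformly as }\sigma+\max_j|d_j/\sigma-1|\to0.
\end{equation}

Call a level $u\in(0,1)$ \emph{free} if, for all $B,\eta>0$, there are $s>0$ and $g\in\cD$ such that
\begin{itemize}
\item $g=1$ near $+\infty$, and $|g-u|\le\eta$ on $[-B,B]$;
\item $g$ is a supersolution with speed $s$ on $[-B,\infty)$.
\end{itemize}
We call such a $g$ a \emph{witness}. Informally, the mass above a free level is able to move away to the right. The free levels form a closed subset of $(0,1)$.

Let $A_+$ be the set of free levels at which $b>0$, and define $A_-$ by reflection. Put
\[
\gamma=\frac1{m+1},\qquad I(u)=\int_{A_+\cap[0,u]}b^{1/m},\qquad\Lambda(y)=m(\gamma y_+)^{(m+1)/m}.
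\]
Then $\Lambda'(y)=(\gamma y_+)^{1/m}$, and the inverse of $\Lambda$ on $[0,\infty)$ is
\begin{equation}\label{e.legendre}
\Lambda^{-1}(t)=(m+1)(t/m)^{m/(m+1)}=\inf_{r>0}\big(r+r^{-1/m}t\big).
\end{equation}
For $u\in(0,1)$, let $Q_n(u)=\inf\{x:F_n(x)\ge u\}$ and $\ell(u)=\liminf_nn^{-\gamma}Q_n(u)$.

\begin{lemma}\label{l.upper}
For $u\in(0,1)$, we have $\limsup_nn^{-\gamma}Q_n(u)\le\Lambda^{-1}(I(u))$.
\end{lemma}

\begin{proof}
For $s\in(0,1)$, let $\Psi_s$ be the supremum of all subsolutions with speed $s$ that vanish on $(-\infty,0)$. It is itself such a subsolution. By Lemma~\ref{l.lax}, every upper barrier with positive speed is identically $1$. Theorem~\ref{t.barrier} therefore gives $\Psi_s(\infty)=1$.

Let $x_s(u)=\inf\{x:\Psi_s(x)\ge u\}$. Comparison with $\Psi_s$ gives $Q_n(u)\le C+sn+x_s(u)$. Taking $s=rn^{\gamma-1}$ and using \eqref{e.legendre}, we see that it is enough to prove
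\begin{equation}\label{e.width}
\limsup_{s\to0}s^{1/m}x_s(u)\le I(u).
\end{equation}
This follows from three estimates, in which $0<u_1<u_2<1$.

\emph{(a) For $\eta<1/2$, we have $\limsup_{s\to0}s^{1/m}x_s(\eta)\le C\eta$.}
Let $f(x)=2\eta(1-e^{-\sigma x})_+$ with $\sigma\le1$. For $x>0$, \eqref{e.crude} gives $Tf(x+s)\ge f(x+s)-Cf'(x)^{m+1}$, while $f(x+s)\ge f(x)+sf'(x)/e$. So $f$ is a subsolution with speed $s$ when $\eta\sigma$ is a small constant multiple of $s^{1/m}$. Then $\Psi_s\ge f$, and $x_s(\eta)\le(\log2)/\sigma$.

\emph{(b) We have $\limsup_{s\to0}s^{1/m}(x_s(u_2)-x_s(u_1))\le\int_{u_1}^{u_2}b_+^{1/m}$.}
Fix $\eta>0$. Choose a Lipschitz function $\rho$ on $[0,1]$, vanishing exactly at the endpoints and positive elsewhere, such that $b\rho^m<1$ on $[0,1]$ and $1/\rho\le b_+^{1/m}+\eta$ on $[u_1,u_2]$. Put $x_1=x_s(u_1)+1$, and solve
\[
f'=s^{1/m}\rho(f),\qquad f(x_1+R)=u_1.
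\]
The function $\log f'$ is $Cs^{1/m}$-Lipschitz. By \eqref{e.fine}, uniformly in $x$ as $s\to0$,
\[
Tf(x+s)-f(x)=sf'(x)\big(1-(b\rho^m)(f(x))+o(1)\big)\ge0.
\]
Replace $\Psi_s$ by $\max(\Psi_s,f)$ on $[x_1,\infty)$. This changes it only beyond $x_1+R$, so the new function is a subsolution. By maximality, $\Psi_s\ge f$ on $[x_1,\infty)$. Thus $x_s(u_2)\le x_1+R+s^{-1/m}\int_{u_1}^{u_2}1/\rho$, and we let $\eta\to0$.

\emph{(c) If $[u_1,u_2]$ contains no free level, then $x_s(u_2)-x_s(u_1)$ is bounded in $s$.}
Carry out the construction of $\psi_L$ from Section~\ref{ss.proof} for the scheme $f\mapsto Tf(\cdot+s)$. The resulting functions lie above $\Psi_s$, equal $1$ near $+\infty$, and are supersolutions with speed $s$ on $[0,\infty)$. Their limit points as $L\to\infty$ are subsolutions vanishing on $(-\infty,0)$, so they converge to $\Psi_s$.

Suppose that the widths are unbounded, and fix $B$ and $\eta$. For some $s$, the interval $(x_s(u_1),x_s(u_2))$ contains a closed interval of length $2B$ on which $\Psi_s$ varies by less than $\eta$. For large $L$, a translate of $\psi_L$ is then a witness, with parameters $B$ and $\eta$, at some level in $[u_1,u_2]$. A limit point of these levels as $B\to\infty$ and $\eta\to0$ is free, which is a contradiction.

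To conclude, fix a small $\eta>0$. Choose finitely many disjoint compact intervals in $(\eta,u)$ that contain no free level and cover the non-free levels of $(\eta,u)$ up to measure $\eta$. Use (c) on these intervals, (b) on the rest of $[\eta,u]$, and (a) below $\eta$. The left side of \eqref{e.width} is then at most $I(u)+C\eta$.
\end{proof}

\begin{lemma}\label{l.segment}
Suppose that $0<z<u<1$, that $u$ is free, and that $b>0$ on $[z,u]$. Then $z$ is free and $\ell(z)\ge0$.
\end{lemma}

\begin{proof}
Choose $p<z$ and $q>u$ in $(0,1)$ with $b>0$ on $[p,q]$. Let $\chi$ be the translate of \eqref{e.chi} with $\chi(0)=z$, and define $x_1$ by $\chi(x_1)=u$. Given $B$ and $\eta$, take $\delta$ so small that $|\chi-z|\le\eta$ on $[-B,B]$ and, by \eqref{e.fine}, $T\chi<\chi$ everywhere.

Take a witness $g$ for $u$, centred at $x_1$, and so flat that Lemma~\ref{l.paste} applies around $x_1$ with $\chi$ on the left and $g$ on the right. The pasted function is an upper barrier with speed $0$ and limit $p<z$ at $-\infty$. Hence $Q_n(z)$ is bounded below, and $\ell(z)\ge0$.

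By compactness, $\chi$ is a supersolution with some positive speed on $[-B,x_1+1]$. The pasted function is therefore also a witness for $z$.
\end{proof}

\begin{lemma}\label{l.lower}
Under the assumptions of Lemma~\ref{l.segment}, $\Lambda(\ell(u))\ge\Lambda(\ell(z))+\int_z^ub^{1/m}$.
\end{lemma}

\begin{proof}
By the last two lemmas, $0\le\ell(z)<\infty$. Fix $y_0<y'<\ell(z)<y_2$ with $\Lambda(y_2)-\Lambda(y_0)<\int_z^ub^{1/m}$. It is enough to prove that $\ell(u)\ge y_2$.

Define $Y$ on $[y_0,y_2]$ by
\[
\int_z^{Y(\xi)}b^{1/m}=\Lambda(\xi)-\Lambda(y_0)+\iota\,(\xi-y_0),
\]
where $\iota>0$ is chosen so that $Y(y_2)=u$. Then $Y$ is $C^1$, $Y'>0$, and $b(Y(\xi))Y'(\xi)^m>\gamma\xi_+$. So there is $\theta>0$ such that, for all small $\eta>0$,
\begin{equation}\label{e.strict}
(b(w)-\theta)Y'(\xi)^m\ge\gamma\xi_++\theta\qquad\text{if }\xi\in[y_0,y_2]\text{ and }|w-Y(\xi)|\le5\eta.
\end{equation}
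Take $\eta$ so small that also $u+5\eta<1$ and $y_1:=Y^{-1}(u-2\eta)>\ell(z)$. Let $\lambda>0$ be small, and put $B=\lambda^{-1}\log4$. Writing $\xi=xn^{-\gamma}$ and $\zeta=x-y_1n^\gamma$, set
\[
f_n(x)=Y(\xi)+\eta e^{\lambda\zeta}\qquad\text{for }\xi\ge y_0\text{ and }\zeta\le B+R+1.
\]
For small $\lambda$ and large $n$, this is well defined and its second term is at most $5\eta$.

We claim that, for small $\lambda$ and all large $n$,
\begin{equation}\label{e.super}
Tf_n(x)\le f_{n+1}(x)\qquad\text{if }\xi\ge y'\text{ and }\zeta\le B+1.
\end{equation}
Let $\sigma_1=n^{-\gamma}Y'(\xi)$, $\sigma_2=\lambda\eta e^{\lambda\zeta}$ and $\sigma=\sigma_1+\sigma_2$. The unit increments of $f_n$ within distance $R$ of $x$ are $(1+O(\lambda)+o(1))\sigma$, and $\sigma\le\lambda+o(1)$. By \eqref{e.fine}, \eqref{e.strict} and the identity $\gamma m=1-\gamma$,
\[
Tf_n(x)-f_n(x)\le-\big(b(f_n(x))-\theta\big)\sigma_1^m\sigma\le-(\gamma\xi_++\theta)\,n^{\gamma-1}\sigma.
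\]
On the other hand, uniformly in $x$,
\[
f_{n+1}(x)-f_n(x)=-n^{\gamma-1}\big(\gamma\xi\sigma_1+\gamma y_1\sigma_2+o(\sigma)\big)=-\big(\gamma\xi+o(1)\big)n^{\gamma-1}\sigma.
\]
The last equality holds because $\xi=y_1+o(1)$ when $\zeta\ge-n^{\gamma/2}$, and $\sigma_2=o(\sigma_1)$ otherwise. This proves \eqref{e.super}.

Let $g$ be a witness for $u$ with parameters $B+R+1$ and $\eta$, and let $s$ be its speed. Define
\[
H_n(x)=\begin{cases}z&\text{if }\xi<y_0,\\ f_n(x)&\text{if }\xi\ge y_0\text{ and }\zeta<0,\\ \min(f_n(x),g(\zeta))&\text{if }0\le\zeta\le B,\\ g(\zeta)&\text{if }\zeta>B.\end{cases}
\]
We have $f_n\le u-\eta$ for $\zeta\le0$, and $f_n\ge u+2\eta$ for $\zeta\ge B$. Hence $H_n\le f_n$ wherever $f_n$ is defined, and $H_n(x)\le g(\zeta)$ for $\zeta\ge-R$. Also $H_n\ge z$ everywhere.

Choose $n_0$ so that, for $n\ge n_0$, these statements hold, $F_{n+1}(y'n^\gamma)\le z$, and $y_1((n+1)^\gamma-n^\gamma)\le\min(s,1)$. Then choose $C_0\ge0$ with $F_{n_0}(\cdot-C_0)\le H_{n_0}$.

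We show by induction that $F_n(\cdot-C_0)\le H_n$ for all $n\ge n_0$. For $x\le y'n^\gamma$, the induction step follows from $H_{n+1}\ge z$. For larger $x$, put $\zeta'=x-y_1(n+1)^\gamma$. If $\zeta'\le B$, then $F_{n+1}(x-C_0)\le Tf_n(x)\le f_{n+1}(x)$. If $\zeta'\ge0$, then $F_{n+1}(x-C_0)\le Tg(\zeta'+s)\le g(\zeta')$. Together these bounds complete the step.

At $\zeta=0$ we obtain $F_n(y_1n^\gamma-C_0)\le u-\eta$, so $\ell(u)\ge y_1$. Finally, $y_1\to y_2$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.slow}]
Lemma~\ref{l.segment} shows that $A_+$ has the stated form. In particular, it is a countable union of intervals. Apply Lemma~\ref{l.lower} to finitely many disjoint compact intervals in $A_+\cap(0,u]$, and use that $\Lambda\circ\ell$ is nondecreasing. Taking the supremum over such families gives $\Lambda(\ell(u))\ge I(u)$.

With Lemma~\ref{l.upper}, this shows that $n^{-\gamma}Q_n(u)_+\to\Lambda^{-1}(I(u))$ for all $u\in(0,1)$. Reflection gives the limit of the negative part. The choice between left and right quantiles is immaterial here, because the limits are continuous in $u$. Since $X_n\stackrel d=Q_n(U)$, the theorem follows.
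\end{proof}

\begin{remark}
Suppose that $S(w)<w_0$ whenever $w_{-1}<w_0$. Then every level is free: for small $\delta$, the function $\min(1,(u+\delta x)_+)$ is a witness, by compactness. The limit in Theorem~\ref{t.slow} is then explicit. For constant $b$ it is a multiple of a $\mathrm{Beta}(\frac{m+1}m,1)$ variable, as in \cite{ABL1}.

In general $b$ does not determine $A_+$. The schemes
\[
w_0-\tfrac12(w_0-w_{-1})^2(1-w_{-1})\qquad\text{and}\qquad w_0-\tfrac12(w_0-w_{-1})^2(1-w_0)
\]
both have $b(u)=(1-u)/2$. The first has $A_+=(0,1)$. The second fixes $\one_{[0,\infty)}$, so it has $A_+=\varnothing$.
\end{remark}

\subsection{The proof of Theorem~\ref{t.exp}.}
For a function $f$, write $d_+=f(x+1)-f(x)$ and $d_-=f(x)-f(x-1)$, and let
\[
\mathcal Bf=f\,(d_+-d_-)+d_+^2-(1+\beta)d_-^2.
\]
Computing the mass that crosses each edge of $\Z$ gives
\[
F_{n+1}=F_n+\tfrac18(1-F_n)\,\mathcal BF_n.
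\]
On ordered triples in $[0,1]$, the right side is nondecreasing in $F_n(x\pm1)$. Its derivative in $F_n(x)$ is at least $1-\frac18-\frac78=0$. So the recursion is a scheme. Note that $F_n=1$ on $[0,\infty)$, and that $\mathcal B(af)=a^2\mathcal Bf$ for constant $a$.

\medskip\noindent\emph{The upper bound.}
Fix $\beta'\in(0,\beta)$, put $\nu=1/(1-\beta')$, and let $k$ be large. Let $w$ solve
\[
w'=w^{\beta'}-k,\qquad w(0)=2k^{1/\beta'}.
\]
Then $w$ is increasing and convex on $\R$, it exceeds $k^{1/\beta'}$, and $w(x)\sim(x/\nu)^\nu$ as $x\to\infty$.

We have $w''=\beta'w^{\beta'-1}w'$. So the logarithmic derivatives of $w$, $w'$ and $w''$ are all $O(\eps)$, where $\eps=k^{1-1/\beta'}$. Thus $d_\pm=(1+O(\eps))w'$ and $d_+-d_-=(1+O(\eps))w''$. Therefore
\[
\mathcal Bw=w'\Big(\beta'w^{\beta'}-\beta(w^{\beta'}-k)+O(\eps w^{\beta'})\Big)\le kw',
\]
provided that $k$ is large enough.

For $L>0$, put $a=1/w(L)$ and $f_n(x)=aw(x+L+akn)$. By convexity, $f_{n+1}-f_n\ge(\mathcal Bf_n)_+$. Hence $T\min(f_n,1)\le\min(f_{n+1},1)$. Indeed, this is trivial where $f_n\ge1$, and elsewhere truncating $f_n(x+1)$ only decreases $\mathcal Bf_n(x)$. Since $F_0\le f_0$, we get $F_n\le f_n$ for all $n$.

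Given $n$, take $L=n^{1/(1+\nu)}$, so that $akn\le CL$. Then
\[
\P\big(|X_n|\ge(C+1)n^{1/(1+\nu)}\big)\le w(0)/w(L)\to0.
\]
As $\beta'\uparrow\beta$, the exponent $1/(1+\nu)$ tends to $(1-\beta)/(2-\beta)$.

\medskip\noindent\emph{The lower bound.}
Now fix $\beta'\in(\beta,1)$, and again put $\nu=1/(1-\beta')$. Let $w(x)=\Gamma(x+\nu)/\Gamma(x)$ for $x>0$, and $w(x)=0$ for $x\le0$. This function is nondecreasing and locally Lipschitz. As $x\to\infty$, $w(x)\sim x^\nu$ and $w'(x)\sim\nu x^{\nu-1}$.

For $x>1$ we have $d_+=\nu w/x$ and $d_-=\nu w/(x+\nu-1)$, so $w\,(d_+-d_-)=\beta'd_+d_-$. For $x\le1$ we have $d_-=w$ and $d_+\ge\nu w$. In both cases $d_-\le d_+$ and $w\,(d_+-d_-)\ge\beta'd_-^2$. It follows that $\mathcal Bw\ge(\beta'-\beta)d_+^2$ on $\R$.

For $x\ge-1/2$, the increment $d_+$ is bounded below by a positive multiple of $(1+x)^{\nu-1}$. Hence
\begin{equation}\label{e.edge}
w(x+t)-w(x)\le C_1t\,\mathcal Bw(x)\qquad\text{for all }x\in\R\text{ and }t\in[0,1/2],
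\end{equation}
for some constant $C_1\ge1$. For $x\le-1/2$ the left side is zero.

Fix $\delta\in(0,1)$. Define
\[
L_0=0,\qquad a_n=\frac{1-\delta}{w(L_n+1)},\qquad L_{n+1}=L_n+\frac{\delta a_n}{8C_1},\qquad f_n(x)=a_nw(x+L_n).
\]
Then $a_{n+1}\le a_n\le1$, and $f_n\le1-\delta$ on $(-\infty,1]$. For $x<0$, \eqref{e.edge} gives
\[
f_{n+1}(x)\le f_n(x)+\tfrac\delta8\,\mathcal Bf_n(x)\le Tf_n(x).
\]
Since $f_0=0$ on $(-\infty,0]$ and $F_n=1$ on $[0,1]$, induction shows that $F_n\ge f_n$ on $(-\infty,1]$. Thus
\[
\liminf_n\P(|X_n|\ge\delta L_n)\ge(1-\delta)^{1+\nu}.
\]
Moreover $L_{n+1}-L_n\ge C^{-1}(1+L_n)^{-\nu}$, so $L_n\ge C^{-1}n^{1/(1+\nu)}$. As $\delta$ is arbitrary, $\P(|X_n|\ge n^\alpha)\to1$ for every $\alpha<1/(1+\nu)$. Letting $\beta'\downarrow\beta$ completes the proof. \qed

\appendix
\section{Facts about local operations}\label{s.app}

Let $\Phi$ be a local operation. Its extension to $[-\infty,\infty]^N$ is monotone and commutes with translations. For $I\subset\{1,\dots,N\}$, let $z^I$ equal $-\infty$ on $I$ and $+\infty$ elsewhere. Translations fix $z^I$, so $\Phi(z^I)=\pm\infty$. The family $\cI=\{I:\Phi(z^I)=-\infty\}$ is increasing, contains the full set, and does not contain the empty set. The skeleton of $\Phi$ is
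\[
\varphi(x)=\min_{I\in\cI}\max_{i\in I}x_i.
\]
A function built from the coordinates by minima and maxima is determined by its values at the points $z^I$. So no other such function lies at a finite distance from $\Phi$.

\begin{lemma}
The distance $\Delta=\sup|\Phi-\varphi|$ is finite.
\end{lemma}

\begin{proof}
By translation, it is enough to bound $\Phi(x)$ when $\varphi(x)=0$. In that case there is $I\in\cI$ such that $x\le y^I$, where $y^I$ equals $0$ on $I$ and $+\infty$ elsewhere. As $t\to-\infty$, we have $\Phi(y^I)+t\to\Phi(z^I)=-\infty$, so $\Phi(y^I)<\infty$. There are finitely many sets $I$, which gives the upper bound. The lower bound is symmetric.
\end{proof}

Finally, we check that the network examples are local. The distance is a minimum over paths of sums of lengths, and the maximal flow is a minimum over cuts of sums of capacities. Both are continuous on $[0,\infty]^N$.

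Effective resistance is defined on $[0,\infty]^N$ by contracting the edges of resistance zero and deleting those of infinite resistance. With the convention $0\cdot\infty=0$, Thomson's principle expresses it as an infimum of continuous functions. Dirichlet's principle does the same for its reciprocal. It is therefore continuous.

In all three cases, comparison with a single path or cut gives $\Delta\le\log N+\max_i|\log\zeta_i|$. Thus Theorem~\ref{t.main} applies whenever $N$, $\max_i\zeta_i$ and $\max_i\zeta_i^{-1}$ have finite moments of all orders. For games, $\Delta\le\max_i|\zeta_i|$, so bounded payoffs and $\E N<\infty$ are enough.

\end{document}
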